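# Suslin's problem under the axiom of determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZF + AD + DC_ℝ that no Suslin line is a surjective image of ℝ, and that every uncountable surjective image of ℝ contains a copy of ω₁ or of ℝ. Earlier proofs needed ∞-Borel codes or Suslin representations, which AD + DC_ℝ is not known to provide. We replace them by an integer game. We also construct a model of ZF + DC + AD⁺ with a Suslin line. Thus the unrestricted Suslin hypothesis is independent of determinacy.

## 1. Introduction

A *Suslin line* is a nonseparable complete dense linear order without endpoints in which every family of disjoint nonempty open intervals is countable. The Suslin hypothesis, SH, says that there is none. Call a set a *quotient* if it is empty or a surjective image of ℝ.

**Previous results.** Foreman asked whether AD + V = L(ℝ) implies SH, and Hamkins [Ha] asked whether ZF + AD settles SH. Chan and Jackson [CJ] answered Foreman's question by extending the work of Harrington, Marker and Shelah on Borel orders [HMS]. They proved that under AD⁺ no quotient is a Suslin line, and that AD⁺ + V = L(𝒫(ℝ)) implies SH.

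The corresponding result for sets is the perfect set dichotomy: every quotient is wellorderable or contains a copy of ℝ. It is due to Harrington and Sami under real determinacy [HS] and to Woodin under AD⁺; see also [CK]. Sakai and Tanno [ST], and independently Weinert, observed that under AD + V = L(ℝ) the uncountable linear orders have a three-element basis.

These proofs use an ∞-Borel code or a Suslin representation of the relation in question; see [C, §8]. It is a long-standing open problem whether AD + DC_ℝ gives every set of reals an ∞-Borel code. A passing remark in [AM] attributes the perfect set dichotomy to AD alone, but I know of no proof without additional hypotheses.

**New results.** Order 2^ω × 2 lexicographically.

**Theorem A** (ZF + AD + DC_ℝ). *If X is an uncountable quotient, then ω₁ or ℝ injects into X.*

**Theorem B** (ZF + AD + DC_ℝ). *For every linear order L on a quotient, exactly one of the following holds.*

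1. *L embeds into the real line.*
2. *L contains a copy of 2^ω × 2, or has a strictly monotone ω₁-sequence of initial segments.*

**Corollary C** (ZF + AD + DC_ℝ). *No quotient is a Suslin line or an Aronszajn tree. Every uncountable linear order on a quotient contains a copy of ω₁, of its reverse, or of the real line.*

*If V = L(A, ℝ) for some A ⊆ ℝ, or if V = L(𝒫(ℝ)) and cf Θ > ω₁, then these statements and Theorems A and B hold for arbitrary sets. In particular, SH holds.*

Some restriction on the sets or on the universe is necessary.

**Theorem D.** *Every model of ZF + DC + V = L(𝒫(ℝ)) has a symmetric extension that satisfies DC, has the same reals and sets of reals, and contains both a Suslin tree and a first countable Suslin line with no separable nonempty open interval. The extension preserves each of AD, AD⁺ and AD_ℝ.*

**Corollary E.** *If ZF + AD is consistent, then SH is independent of ZF + AD, and also of ZF + DC + AD⁺.*

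This answers Hamkins's question. Theorem A does not give the full perfect set dichotomy, since it does not wellorder X when ℝ fails to inject into X. I also do not know whether DC_ℝ can be dropped from Theorems A and B.

**Method.** The main new step is Lemma 3.2. In a putative counterexample, it replaces an arbitrary set of reals by an analytic subset that realizes the same finite configurations. The game it uses is in the style of Solovay's games and the Moschovakis coding lemma. With this lemma, Miller's proof [M] of the Kechris–Solecki–Todorčević G₀-dichotomy [KST] can be adapted to a relation of arbitrary complexity.

Theorem D combines the technique of symmetric copies (see [KS]) with Woodin's idea of forcing with a highly closed poset of HOD (see [IT]).

## 2. Conventions

Sections 2–6 take place in ZF + AD + DC_ℝ. Write 𝒩 = ω^ω, with its usual complete metric. Each z ∈ 𝒩 codes a sequence ⟨(z)_n : n < ω⟩ in 𝒩.

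We use the following standard consequences of AD [Kan, §§27–28]:

- Countable choice holds for sets of reals.
- ω₁ is regular and measurable, and ω₁ → (ω₁)²₂.
- Every subset of a Polish space has the Baire property and the perfect set property.

We also use the theorems of Kuratowski–Ulam, Mycielski and Galvin [K1, 8.41, 19.1, 19.7]. As usual, the Baire property and Kuratowski–Ulam imply that wellordered unions of meager sets are meager.

For 2 ≤ β < ω₁, give β the discrete topology. Then β^ω is a perfect Polish space, with basic open sets [s] for s ∈ β^{<ω}. Finite sequences of ordinals are wellordered by length and then lexicographically.

## 3. Analytic selection

Let P be a set and 𝒞 a family of subsets of P, called *cells*. Write p ≈ q if some cell contains both p and q. Extend ≈ to tuples coordinatewise. A set Z ⊆ P is *linked* if p ≈ q for all p, q ∈ Z.

**Definition 3.1.** The pair (P, 𝒞) is *tame* if:

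- **(T1)** ω₁ does not inject into 𝒞.
- **(T2)** There is a function that assigns to each triple (β, s, f), where 2 ≤ β < ω₁, s ∈ β^{<ω} and f : β^ω → P, a pair (t, C) such that s ⊆ t ∈ β^{<ω}, C ∈ 𝒞, and f⁻¹(C) is comeager in [t].

**Lemma 3.2.** *Let (P, 𝒞) be tame, let B be a nonempty subset of a finite power of 𝒩, and let u : B → Pⁿ. Then there is an analytic K ⊆ B such that for every y ∈ B some x ∈ K satisfies u(x) ≈ u(y).*

*Proof.* Consider the integer game in which I produces a code for a sequence ⟨x_m : m < ω⟩ and II produces a point y. Player I wins if every x_m belongs to B and, in case y ∈ B, some m satisfies u(x_m) ≈ u(y).

If I has a winning strategy, let K consist of all points x_m that it produces against all plays y. This set is analytic and has the required properties.

Suppose instead that II has a winning strategy. It gives a function τ : B^ω → B such that

$$u(\tau(\vec x))\not\approx u(x_m)\qquad\text{for all }\vec x\in B^\omega\text{ and }m<\omega. \tag{1}$$

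We iterate τ along generic enumerations of countable ordinals. For an ω-sequence g of ordinals, let g^β be obtained by replacing each entry ≥ β with 0. For 2 ≤ β < γ < ω₁, the map g ↦ g^β from γ^ω to β^ω is continuous and open. Hence preimages of meager sets under it are meager.

Fix b ∈ B. By recursion on 2 ≤ γ < ω₁, define f_γ : γ^ω → B by

$$f_\gamma(g)=\tau\big(\langle f_{g(m)}(g^{g(m)}):m<\omega\rangle\big),$$

where the m-th term is understood to be b if g(m) < 2. By (1),

$$u(f_\gamma(g))\not\approx u(f_\beta(g^\beta))\qquad\text{whenever }2\le\beta\in\operatorname{ran}(g). \tag{2}$$

Apply (T2) successively to the n coordinates of u ∘ f_γ. Uniformly in γ, this gives s_γ ∈ γ^{<ω} and cells C_γ^0, …, C_γ^{n−1} such that

$$u(f_\gamma(g))\in\prod_{i<n}C^i_\gamma\qquad\text{for comeager many }g\in[s_\gamma].$$

Some s equals s_γ for uncountably many γ. Otherwise, by regularity of ω₁, for each α < ω₁ the set {γ : s_γ ∈ α^{<ω}} has a least strict upper bound j(α) < ω₁. Take a countable limit ordinal γ closed under j. Then s_γ ∈ α^{<ω} for some α < γ, which gives γ < j(α) < γ.

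By (T1), every wellorderable subset of 𝒞ⁿ is countable. So there are β < γ with s_β = s_γ = s and C_β^i = C_γ^i for all i. For comeager many g ∈ [s] ⊆ γ^ω, we have β ∈ ran(g), and both u(f_γ(g)) and u(f_β(g^β)) lie in ∏_i C_γ^i. This contradicts (2). ∎

## 4. An abstract countability theorem

In the applications, U_z will consist of the objects that avoid the countable set coded by z. Condition (U3) says that avoidance is witnessed by finitely many objects, which matter only up to ≈.

**Theorem 4.1.** *Let P be a quotient and let (P, 𝒞) be tame. Let ⟨U_z : z ∈ 𝒩⟩ be subsets of P satisfying:*

- **(U1)** *For every sequence ⟨z_m⟩ there is z with U_z ⊆ ⋂_m U_{z_m}.*
- **(U2)** *Every linked set is disjoint from some U_z.*
- **(U3)** *There are k < ω and F ⊆ P × P^k with the following property. Whenever p ∈ U_z, there is a tuple u with (p, u) ∈ F such that (q, v) ∈ F and v ≈ u together imply q ∈ U_z.*

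*Then some U_z is empty.*

*Proof.* Suppose that every U_z is nonempty, and fix a surjection π : 𝒩 → P.

Consider a subset B of a finite power of 𝒩, with finitely many maps v_j : B → P. Call y ∈ B *z-good* if every v_j(y) lies in U_z. Call a subset of B *large* if it has a z-good element for every z. By (U1) and countable choice, if a countable union is large then one of its terms is large.

**Claim.** Every large set B has a large analytic subset.

Let B′ consist of the pairs (y, w) such that y ∈ B and w codes, via π, tuples u_j with (v_j(y), u_j) ∈ F for all j. Apply Lemma 3.2 to B′ and the map (y, w) ↦ (u_j)_j. Let K′ ⊆ B′ be the resulting analytic set, and let K ⊆ B be its projection.

Given z, take a z-good y ∈ B. For each j choose u_j as in (U3) for v_j(y) and z. Some (x, w) ∈ K′ has tuples that are ≈ to these u_j. By (U3), x is z-good. This proves the claim.

Fix s_n ∈ 2ⁿ such that every finite binary sequence is extended by some s_n. We construct continuous maps ρ_n^0, ρ_n^1 : 𝒩 → 𝒩. For s ∈ 2ⁿ write

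$$\varphi_s=\pi\circ\rho_0^{s(0)}\circ\cdots\circ\rho_{n-1}^{s(n-1)},$$

so that φ_∅ = π. We require the following for every n.

- (a) 𝒩 is large for the maps φ_s, s ∈ 2ⁿ.
- (b) φ_{s_n⌢0}(y) ≉ φ_{s_n⌢1}(y) for every y ∈ 𝒩.
- (c) For m ≤ n, every composition ρ_m^{i_m} ∘ ⋯ ∘ ρ_n^{i_n} has range of diameter at most 2^{−n}.

Condition (a) holds for n = 0 by assumption. Suppose that the maps with indices below n are given and that (a) holds at n. Put

$$B=\{(y^0,y^1):\varphi_{s_n}(y^0)\not\approx\varphi_{s_n}(y^1)\},$$

with the maps (y⁰, y¹) ↦ φ_s(y^i) for s ∈ 2ⁿ and i < 2.

The set B is large. Indeed, fix z. By (a) and (U1), the set {φ_{s_n}(y) : y is z-good} meets every U_{z′}. By (U2) it is not linked. So B contains a pair of z-good points.

By the claim, there is a continuous map (r⁰, r¹) : 𝒩 → B with large range. Using r⁰, r¹ as ρ_n^0, ρ_n^1 would satisfy (b) at n and (a) at n + 1. To obtain (c), cover 𝒩 by basic clopen sets on which each of the finitely many compositions in (c) has image of diameter at most 2^{−n}. One of these sets is large for the maps at level n + 1. Compose r⁰ and r¹ with a homeomorphism from 𝒩 onto that set, and call the results ρ_n^0 and ρ_n^1.

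Continuous maps are coded by reals, so DC_ℝ yields the whole sequence.

For c ∈ 2^ω and m < ω, condition (c) shows that the limit

$$x_m(c)=\lim_{n\to\infty}\rho_m^{c(m)}\circ\cdots\circ\rho_n^{c(n)}(0,0,\dots)$$

exists. It depends only on c↾[m, ω). By continuity, x_m(c) = ρ_m^{c(m)}(x_{m+1}(c)).

Put f(c) = π(x_0(c)). Then f(c) = φ_{c↾(n+1)}(x_{n+1}(c)) for all n. So (b) gives

$$f(s_n{}^\frown0^\frown d)\not\approx f(s_n{}^\frown1^\frown d)\qquad\text{for all }n<\omega\text{ and }d\in2^\omega. \tag{3}$$

By (T2), there are t and a cell C such that f⁻¹(C) is comeager in [t]. Take n with s_n ⊇ t. For comeager many d, both values in (3) belong to C. This is a contradiction. ∎

## 5. Proofs of Theorems A and B

### Sets

*Proof of Theorem A.* Let π : 𝒩 → X be onto, and suppose that neither ω₁ nor ℝ injects into X. Take P = X, with the singletons as cells. Then ≈ is equality, and (T1) holds.

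For (T2), let f : β^ω → X and s be given. If {(g, h) : f(g) = f(h)} were meager in [s]², Mycielski's theorem would give a Cantor set on which f is injective. So this relation is nonmeager in [s]². By Kuratowski–Ulam, some fiber of f is nonmeager in [s], and hence comeager in some [t] with t ⊇ s. Assign to (β, s, f) the first such t and the unique value whose fiber is comeager in [t].

Let U_z = X ∖ {π((z)_n) : n < ω}. Conditions (U1) and (U2) are immediate, and (U3) holds with F the diagonal. By Theorem 4.1 some U_z is empty. So X is countable. ∎

### Linear orders

Call a linear order *narrow* if alternative 2 of Theorem B fails for it. Suborders of narrow orders are narrow.

The real line is narrow. A copy of 2^ω × 2 would give uncountably many disjoint intervals. So would a strictly monotone ω₁-sequence of initial segments, since at most two initial segments have any given supremum. It therefore remains to embed every narrow order on a quotient into ℝ.

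For a linear order L, let P = {(a, b) ∈ L² : a < b}. The cells are the sets

$$C_A=\{(a,b)\in P:a\in A,\ b\notin A\},$$

where A is an initial segment of L. Thus (a, b) ≈ (c, d) if and only if a < d and c < b.

**Lemma 5.1.** *If L is narrow, this system of cells is tame.*

*Proof.* A nonempty cell C_A determines A. If ω₁ injected into the set of initial segments, then ω₁ → (ω₁)²₂ would give a strictly monotone ω₁-sequence of them. This proves (T1).

For (T2), let s and f be given, and write f(g) = (a(g), b(g)). Put R = {(g, h) : b(g) < a(h)}.

We first show that R is meager in [t]² for some t ⊇ s. Suppose not. Choose an open set O and increasing closed nowhere dense sets N_n with R △ O ⊆ ⋃_n N_n. Then O meets [t]² for every t ⊇ s. Level by level, build sequences t_σ ⊇ s for σ ∈ 2^{<ω} such that:

- t_{σ⌢0} and t_{σ⌢1} properly extend t_σ, and [t_{σ⌢0}] × [t_{σ⌢1}] ⊆ O;
- [t_σ] × [t_{σ′}] misses N_n for all distinct σ, σ′ ∈ 2^{n+1}.

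Let g_c = ⋃_n t_{c↾n}. If c < c′ lexicographically, then (g_c, g_{c′}) ∈ R. So the map sending (c, 0) to a(g_c) and (c, 1) to b(g_c) embeds 2^ω × 2 into L, a contradiction.

Take the first t ⊇ s such that R is meager in [t]². Define the initial segments

$$A^+=\{l: l\le b(g)\text{ for comeager many }g\in[t]\},$$
$$A^-=\{l: l< b(g)\text{ for comeager many }g\in[t]\}.$$

By Kuratowski–Ulam, a(h) ∈ A⁺ for comeager many h ∈ [t].

Also b(h) ∉ A⁻ for comeager many h ∈ [t]. Otherwise {(g, h) : b(h) < b(g)} would be comeager in some square [t′]². That is impossible, because this set is disjoint from its mirror image.

Suppose a(h) ∈ A⁺ and b(h) ∉ A⁻. If b(h) ∉ A⁺, then f(h) ∈ C_{A⁺}. If b(h) ∈ A⁺, then a(h) ∈ A⁻, so f(h) ∈ C_{A⁻}. Hence one of these two cells has comeager preimage in some [t′] with t′ ⊇ t. Take the first such t′, and prefer C_{A⁺} if both cells work. This defines the function required by (T2). ∎

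To verify (U3) below, we use

$$F=\{((a,b),((a',a),(b,b'))):a'<a<b<b'\}.$$

The relevant property is

$$(c',c)\approx(a',a)\ \text{ and }\ (d,d')\approx(b,b')\quad\Longrightarrow\quad a'<c\ \text{ and }\ d<b'. \tag{4}$$

Given a surjection π : 𝒩 → L, write D_z = {π((z)_n) : n < ω}. By countable choice, every nonempty countable subset of L has this form.

**Lemma 5.2.** *If L is a narrow order on a quotient, every subset of L has a countable cofinal subset.*

*Proof.* The hypotheses pass to suborders, so it suffices to treat L itself. Suppose that L has no countable cofinal subset. Let U_z consist of the pairs (a, b) ∈ P such that some a′ < a is an upper bound of D_z. Every U_z is nonempty, and (U1) holds.

If a linked set contains (a, b), then each of its members (c, d) satisfies c < b. So it misses U_z whenever b ∈ D_z. This proves (U2).

For (U3), let a′ witness (a, b) ∈ U_z, and take any b′ > b. By (4), the same a′ witnesses (c, d) ∈ U_z for every relevant pair (c, d).

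These facts contradict Theorem 4.1. ∎

The next lemma does not require L to be a quotient.

**Lemma 5.3.** *Let L be narrow. Suppose that a countable set D ⊆ L meets [a, d] whenever a < b < c < d in L. Then L embeds into ℝ.*

*Proof.* Enumerate D as ⟨d_n⟩ and put

$$h(l)=\sum_{d_n<l}2^{-n}+\sum_{d_n\le l}2^{-n}.$$

The map h is weakly increasing. For l < l′, we have h(l) < h(l′) exactly when [l, l′] meets D. So each fiber of h has at most three points.

Let E be the set of reals whose fiber has at least two points. If E were uncountable, the perfect set property would give an order copy of 2^ω in E. The least and greatest points of the corresponding fibers would form a copy of 2^ω × 2.

So E is countable, and so is h⁻¹(E), since its fibers are finite and linearly ordered. Add h⁻¹(E) to D. The resulting new map h is strictly increasing. ∎

*Proof of Theorem B.* Let L be a nonempty narrow order on a quotient. Let U_z consist of the pairs (a, b) ∈ P for which there are a′ < a and b′ > b with no point of D_z strictly between a′ and b′. Condition (U1) is clear, and (U3) follows from (4).

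For (U2), let Z be a nonempty linked set. By Lemma 5.2, choose z such that D_z is a cofinal subset of the set of left endpoints of members of Z. Given (a, b) ∈ Z, take c ∈ D_z with a ≤ c. Since Z is linked, c < b. Thus (a, b) ∉ U_z.

By Theorem 4.1 some U_z is empty. Then D_z satisfies the hypothesis of Lemma 5.3. ∎

## 6. Proof of Corollary C

**Suslin lines.** A Suslin line is narrow, by the argument given for the real line. If it is a quotient, Theorem B embeds it into ℝ. It is then separable, a contradiction.

**The three-element basis.** Let L be an uncountable linear order on a quotient, and apply Theorem A. If ω₁ injects into L, then ω₁ → (ω₁)²₂ gives a copy of ω₁ or its reverse. If 2^ω injects into L, Galvin's theorem makes the injection monotone on a Cantor set. Then L contains a copy of the real line.

**Trees.** Let T be a tree of height ω₁ with countable levels whose underlying set is a quotient. The reals are not a wellordered union of countable sets, so they do not inject into T. By Theorem A, ω₁ does. The downward closure of its image is an uncountable wellorderable tree with countable levels. It has an uncountable branch because ω₁ is measurable; see [CJ, §3].

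**Arbitrary sets.** Call X a *piecewise quotient* if X = ⋃_{ξ<λ} X_ξ, where the union of any at most ω₁ of the pieces X_ξ is a quotient.

If V = L(A, ℝ), every nonempty set is a surjective image of some λ × ℝ. Since ω₁ × ℝ is a quotient, every set is a piecewise quotient.

If V = L(𝒫(ℝ)), every nonempty set is a surjective image of some λ × 𝒫(ℝ). For α < Θ, the family W_α of sets of Wadge rank below α is a quotient, and these families exhaust 𝒫(ℝ). If cf Θ > ω₁, the images of the sets {η} × W_α show again that every set is a piecewise quotient.

It therefore suffices to extend Theorems A and B to piecewise quotients. The three deductions above then apply unchanged.

For Theorem A, make the pieces disjoint. Take the union of the first ω₁ nonempty pieces, or of all of them if there are fewer. If X is uncountable, this union is an uncountable quotient.

For Theorem B, let L = ⋃_ξ X_ξ be narrow. We may assume that the family of pieces is closed under finite unions. Define L_α = ⋃_{β<α} X_{ξ_β} recursively, where ξ_α is the least ξ such that X_ξ contains points a < b with [a, b] ∩ L_α = ∅.

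Suppose that ξ_α exists for every α < ω₁. Then L_{ω₁} is a quotient, so it embeds into ℝ. Every suborder of ℝ has a countable subset meeting each of its nondegenerate closed intervals. Such a subset of L_{ω₁} lies in some L_α with α < ω₁. This contradicts the choice of ξ_α.

Thus, for some α < ω₁, the set L_α meets every nondegenerate closed interval of L. Since L_α embeds into ℝ, some countable D meets every nondegenerate closed interval of L_α. If a < b < c < d in L, then [a, d] contains two points of L_α and so meets D. Lemma 5.3 now embeds L into ℝ. ∎

## 7. Determinacy with a Suslin line

We prove Theorem D. Let V satisfy ZF + DC + V = L(𝒫(ℝ)), and put X = 𝒫(ℝ)^V. In V, every set is ordinal definable from an element of X. Below, OD and HOD are computed in V.

Let T be the tree, under inclusion, of all functions t : α → ℚ with α < ω₁ that have only finitely many nonzero values. For α < ω₁, the set T_{≤α} of nodes of length at most α is countable. Order T linearly by setting s < t if s ⊊ t, or if s(ξ) < t(ξ) at the first coordinate ξ where they disagree.

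Every finitely supported h : ω₁ → ℚ acts on T by t ↦ t + h↾dom(t), which we abbreviate as t + h. These translations preserve both orders. We will add a copy of T each of whose subsets is invariant under all translations that vanish on a sufficiently long initial segment.

### 7.1. The forcing

Choose κ > ω₁^V that is regular in HOD and does not inject into 𝒫(X × X) in V. Let ℙ consist of the functions p : T × γ → 2 in HOD, for γ < κ, ordered by reverse inclusion. Every OD descending sequence of length less than κ lies in HOD, so its union is a condition.

**Lemma 7.1.** *In V, the intersection of any family ⟨D_r : r ∈ X⟩ of dense open subsets of ℙ is dense.*

*Proof.* The family is OD from some x₀ ∈ X. So there is an OD family ⟨D_{x,r} : x, r ∈ X⟩ of dense open sets with D_{x₀,r} = D_r. (Use ℙ wherever the definition fails to give a dense open set.) Put

$$S(p)=\{(x,r):p\in D_{x,r}\}.$$

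Suppose that no extension p of some p₀ has S(p) = X × X. Define a descending sequence ⟨p_ξ : ξ < κ⟩ as follows. Let p_{ξ+1} be the HOD-least extension of p_ξ with S(p_{ξ+1}) ⊋ S(p_ξ), which exists by density and openness. At limits take unions, which are conditions because the recursion is OD. Then ξ ↦ S(p_ξ) injects κ into 𝒫(X × X), a contradiction. ∎

Let G be ℙ-generic over V. By Lemma 7.1, V[G] has no new functions into V whose domain is a surjective image of X in V. In particular, it has no new reals, sets of reals, subsets of T, subsets of X^{<ω}, or ω-sequences of elements of V.

**Lemma 7.2.** *V[G] satisfies DC.*

*Proof.* Let R be a relation on a set Y ∈ V[G] such that every point has an R-successor, and fix y₀ ∈ Y. In V, every nonempty set of names is a surjective image of some λ × X. So V[G] has a surjection e : λ × X → Y.

For y ∈ Y and x ∈ X, let y ∗ x = e(ξ, x) for the least ξ with y R e(ξ, x), if there is one. Consider the finite sequences (x₁, …, x_n) for which y₀ ∗ x₁ ∗ ⋯ ∗ x_n, evaluated from the left, is defined. They form a tree on X with no terminal nodes. This tree belongs to V, so it has a branch by DC in V. The branch gives an infinite R-chain. ∎

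### 7.2. The symmetric extension

Let h : ω₁ → ℚ be finitely supported. Let b : T × κ → 2 belong to HOD and vanish outside T × γ for some γ < κ. Define an automorphism θ_{h,b} of ℙ by

$$(\theta_{h,b}\,p)(t+h,\xi)=p(t,\xi)+b(t,\xi)\pmod 2.$$

These automorphisms form a group 𝒢. For α < ω₁, let 𝒢_α consist of those θ_{h,b} for which h↾α = 0 and b vanishes on T_{≤α} × κ. This is the kernel of the action on the restrictions of conditions to T_{≤α} × κ. So the 𝒢_α form a decreasing sequence of normal subgroups, and they generate a normal filter.

Let N be the corresponding symmetric extension, which consists of the interpretations of the hereditarily symmetric names. Then N satisfies ZF and V ⊆ N ⊆ V[G]; see [J, Chapter 15].

**Lemma 7.3.** *N is closed under ω-sequences in V[G]. Hence N satisfies DC.*

*Proof.* Given a sequence of elements of N, use Lemma 7.2 to choose hereditarily symmetric names for its terms. The sequence of names lies in V. Since ω₁ is regular, a single 𝒢_α fixes all of them. The canonical name for the sequence is therefore hereditarily symmetric. DC now passes from V[G] to N. ∎

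The models N and V have the same reals and sets of reals. So AD and AD_ℝ pass from V to N, and Θ is unchanged. The ∞-Borel codes of V remain valid. For λ < Θ, there are no new elements of λ^ω and no new functions from λ^ω to 𝒩, so ordinal determinacy is preserved too. Thus AD⁺ passes from V to N.

Let E be the set of eventually zero functions κ → 2 in HOD. For t ∈ T and e ∈ E, define

$$\dot c_{t,e}=\{(p,\check\xi):p(t,\xi)+e(\xi)=1 \bmod 2\},\qquad \dot a_t=\{\dot c_{t,e}:e\in E\}^\bullet.$$

Here • denotes the canonical name for the set of interpretations. Direct computation gives

$$\theta_{h,b}\,\dot c_{t,e}=\dot c_{t+h,\;e+b(t,\cdot)},\qquad \theta_{h,b}\,\dot a_t=\dot a_{t+h}.$$

So these names are hereditarily symmetric. By genericity, distinct rows of ⋃G differ at unboundedly many coordinates. Hence the interpretations a_t are distinct.

The canonical names for T\* = {a_t : t ∈ T} and for the two orders transported from T are fixed by all of 𝒢. Therefore T\*, with both orders, belongs to N.

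**Lemma 7.4.** *In N, the tree T\* has height ω₁, and all its levels, chains and antichains are countable.*

*Proof.* The height is ω₁, which is preserved. By Lemma 7.3, the copy of each T_{≤α} is countable in N.

Any subset of T\* in N has the form {a_t : t ∈ A} for some A ⊆ T, and A ∈ V by Lemma 7.1. Choose a name Ȧ for this subset that is fixed by some 𝒢_α. Choose p ∈ G forcing Ȧ = {ȧ_t : t ∈ A}^•.

Let h be a translation with h↾α = 0. Define b(t, ξ) = p(t, ξ) + p(t + h, ξ) mod 2 on dom(p), and let b be zero elsewhere. Then θ_{h,b} lies in 𝒢_α and fixes p. So p also forces Ȧ = {ȧ_{t+h} : t ∈ A}^•. Hence A + h = A. In other words:

(5) If t ∈ A has length at least α, then A contains every node of the same length that extends t↾α.

If A is a chain, (5) gives A ⊆ T_{≤α}.

Suppose A is an antichain, and let u have length α. If s, t ∈ A extend u and s is shorter than t, then (5) gives t↾dom(s) ∈ A, which is impossible. So the extensions of u in A all have the same length. There are only countably many such u. Hence A ⊆ T_{≤β} for some β < ω₁. ∎

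### 7.3. The line

Work in N, and denote the nodes of T\* by the corresponding elements of T. For t ≠ ∅, the *cone* T^t = {s : s ⊇ t} is convex in the linear order. Its least element is t, and the nodes t⌢n for n < ω are cofinal in it.

Strictly between any nodes s < t lies an entire cone. If s ⊊ t, use the cone of s⌢w for a rational w < t(dom s). Otherwise use the cone of (s↾ξ)⌢w, where ξ is the first disagreement and s(ξ) < w < t(ξ).

Thus T\* minus its root is a dense linear order. It has no endpoints, because the nodes of length one are cofinal and coinitial. Let S be its Dedekind completion without endpoints, computed in N. Every nonempty open subset of S contains a cone.

**S has the countable chain condition.** Let 𝒰 be a family of disjoint nonempty open sets. Consider the ⊆-minimal nodes t ≠ ∅ whose cone lies in a member of 𝒰. They form an antichain, which is countable by Lemma 7.4. Sending each such node to the member of 𝒰 containing it maps this antichain onto 𝒰.

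**No nonempty open interval I of S is separable.** Otherwise, by countable choice, a countable set of nodes is dense in I. Their lengths are bounded by some β < ω₁. Take t of length greater than β with T^t ⊆ I. The nonempty interval (t, t⌢0) lies in I, and all its nodes have length greater than β. This is a contradiction.

**S is first countable.** Fix x ∈ S. The minimal nodes t whose cone lies below x form a countable antichain. The corresponding nodes t⌢n are cofinal below x. Similarly, the minimal nodes whose cone lies above x form a countable set that is coinitial above x.

This proves Theorem D. ∎

*Proof of Corollary E.* If ZF + AD is consistent, so is ZF + AD + V = L(ℝ). This theory proves DC [K2], as well as AD⁺ and SH (see [CJ]). Applying Theorem D to a model of it gives a model of ZF + DC + AD⁺ + ¬SH. ∎

In this last model ω₁ is measurable, so there is no Suslin tree on ω₁. Hence, if AD is consistent, ZF + DC does not prove Kurepa's theorem that a Suslin line yields a Suslin tree on ω₁.
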